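\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\def\E{{\bf E}}
\renewcommand{\Pr}{\operatorname{\bf Pr}}
\DeclareMathOperator{\Var}{\bf Var}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\supp}{supp}
\def\F{\mathbb{F}}

\begin{document}
\title{On the rank of a randomly sparsified matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compare the rank of a matrix $A$ with its term rank $\nu(A)$, the largest number of non-zero entries lying in distinct rows and columns. We show that sparse independent sampling makes the two nearly equal, over every field. If the columns of $A$ are independent and have at most $k$ non-zero entries, and any two rows are expected to share at most $\eta$ columns, then $\E\rank(A)\ge(1-9\eta^{1/(2k+2)})\E\nu(A)$. If the entries are independent and each is non-zero with probability at most $p$, then $\E\rank(A)\ge(1-7p^{1/5})\E\nu(A)$. Nothing else is assumed about the distribution or the dimensions. In characteristic zero we also prove a deterministic version, in terms of girth.

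As an application, take any matrix with $n$ rows, $k$ non-zero entries per column and $D$ per row, in which any two rows share $o(D)$ columns. We find the asymptotic rank of a random set of its columns and, under a connectivity condition, the weight of a minimum basis for i.i.d. $U[0,1]$ column weights. This answers a question of Cooper, Frieze and Pegden. The case $k=2$ is the $\zeta(3)$ law for spanning trees of regular graphs.
\end{abstract}

\section{Introduction}
Let $A$ be a matrix over a field $\F$. Its {\em graph} $G(A)$ is the bipartite graph on the rows and columns with an edge for each non-zero entry. The {\em term rank} $\nu(A)$ is the size of a largest matching in $G(A)$. It is also the rank obtained when the non-zero entries are replaced by distinct indeterminates, and so $\rank(A)\le\nu(A)$.

Cooper, Frieze and Pegden \cite{CFP} estimated the rank over $GF(2)$ of a random set of columns of the matrix made up of all $\binom nk$ vectors with $k$ ones. From this they obtained the weight of a minimum basis under random weights. They asked what happens when this complete matrix is replaced by one that is only regular. For $k=2$ this is the step from Frieze's theorem on $K_n$ \cite{F} to the theorem of Beveridge, Frieze and McDiarmid on regular graphs \cite{BFM}.

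Much is now known about unstructured models. Ayre, Coja-Oghlan, Gao and M\"uller \cite{ACGM} treated all finite fields. Coja-Oghlan, Erg\"ur, Gao, Hetterich and Rolvien \cite{CEGHR} found the rank of a random matrix with prescribed degrees over any field. Their formula agrees with the matching number, as Lelarge \cite{Le} had conjectured. Adjacency matrices are studied in \cite{BLS1,CV,GKSS,HMZ}. Finer results for the model of \cite{CFP} are in \cite{CR}, which also describes work of Xu on one structured model. Over the reals, spectral methods apply whenever the local limit is a suitable branching process, see \cite{BLS1,LP,Me}. These methods are not available over finite fields, where the proofs have been tied to particular models.

In this paper we compare the rank with the term rank directly, without computing either of them. This reduces the rank problem to a matching problem for essentially arbitrary independent sparse columns or entries.

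\subsection{Matrix Rank}
{\bf Notation:} The columns of $A$ are $a_1,\ldots,a_m$, and $\supp(a)$ is the set of rows in which the vector $a$ is non-zero. To avoid questions of measurability, the reader may assume that all random entries take finitely many values.

Our main results are the following two inequalities.

\begin{theorem}\label{th1}
Let $A$ be a random matrix over any field, whose columns are independent and have at most $k$ non-zero entries each. Suppose that
\begin{equation}\label{codeg}
\sum_{j=1}^m\Pr(u,v\in\supp(a_j))\le\eta\qquad\text{for all rows }u\ne v.
\end{equation}
Then
$$\E\rank(A)\ge\left(1-9\eta^{1/(2k+2)}\right)\E\nu(A).$$
\end{theorem}

The columns need not be identically distributed, and the non-zero values may depend on the support in any way. The error term tends to zero as long as $k=o(\log1/\eta)$.

When the entries are independent, no bound on the size of the supports is needed. We can also start from an arbitrary matrix in place of the zero matrix.

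\begin{theorem}\label{th2}
Let $B$ be a fixed matrix over any field. Let $A$ be a random matrix of the same size with independent entries, such that $\Pr(A_{vj}\ne B_{vj})\le p$ for all $v,j$. Form $A^*$ from $A$ by replacing each entry that differs from that of $B$ by a new indeterminate. Then
$$\E\rank(A)\ge\left(1-7p^{1/5}\right)\E\rank(A^*).$$
In particular, if $B=0$ then $\E\rank(A)\ge(1-7p^{1/5})\E\nu(A)$.
\end{theorem}

So if we keep each entry of any matrix with a small probability, almost all of the algebraic cancellation disappears.

The Efron--Stein inequality gives $\Var\nu(A)\le\E\nu(A)$ for independent columns. Hence $\rank(A)/\nu(A)\to1$ in probability in Theorem \ref{th1}, and in Theorem \ref{th2} with $B=0$, whenever the error term tends to zero and $\E\nu(A)\to\infty$.

In characteristic zero, the absence of short cycles can take the place of randomness.

\begin{theorem}\label{th3}
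Let $A$ be a matrix over a field of characteristic zero, and suppose that $G(A)$ has no cycle of length less than $g$. Then
$$\rank(A)\ge\left(1-\frac1{\lceil g/4\rceil}\right)\nu(A).$$
\end{theorem}

There is no assumption here on the degrees or on the sizes of the entries. The closest results that we know are Pudl\'ak's on cycles in real matrices of low rank \cite{Pu}, and the bounds for design matrices in \cite{BDWY,DSW}. Section \ref{examples} shows that the loss in Theorem \ref{th3} is optimal for $g=6$ and within a factor of two of optimal for every even $g$. It also shows that the theorem is false over $GF(2)$.

We now turn to the question from \cite{CFP}. A matrix $H$ is {\em $(k,D,\Delta)$-regular} if every column has $k$ non-zero entries, every row has $D$, and any two rows are both non-zero in at most $\Delta$ columns. Here are three examples with $\Delta=1$:
\begin{itemize}
\item the incidence matrix of a $D$-regular graph, with $k=2$;
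\item the top boundary matrix of a $d$-dimensional simplicial complex in which every $(d-1)$-face has degree $D$, with $k=d+1$;
\item the matrix whose columns are the forms $x_g+y_h+z_{gh}$, where $g,h$ range over a group of order $D$, with $k=3$.
\end{itemize}
Let $H_p$ be obtained by keeping each column of $H$ independently with probability $p$, and let
$$\phi_k(c)=\max_{0\le\alpha\le1}\left\{e^{-c\alpha^{k-1}}-\frac ck\left(1-k\alpha^{k-1}+(k-1)\alpha^k\right)\right\}.$$
In the asymptotic statements below, $n\to\infty$ and the field may vary with $n$.

\begin{corollary}\label{cor1}
Fix $k\ge2$ and $c>0$.
\begin{enumerate}[(i)]
\item If $H$ has $n$ rows and is $(k,D,\Delta)$-regular with $\Delta=o(D)$, then
$$\rank(H_{c/D})/n\to1-\phi_k(c)\quad\text{in probability.}$$
\item Take an $n\times n$ matrix with $D\to\infty$ non-zero entries in each row and column, and form $A$ by keeping each entry independently with probability $c/D$. Then
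$$\rank(A)/n\to2-(x+y+xy)/c\quad\text{in probability,}$$
where $x$ is the smallest solution of $x=c\exp(-ce^{-x})$ and $y=ce^{-x}$.
\end{enumerate}
\end{corollary}

\subsection{Minimum Weight Basis}
Give the columns of $H$ independent $U[0,1]$ weights. A {\em basis} is a maximal linearly independent set of columns, and $W(H)$ denotes the least total weight of a basis. Let
$$w_k=\int_0^\infty\phi_k(c)\,dc.$$
This is the constant found in \cite{CFP} for the complete matrix. Its first values are $w_2=\zeta(3)$, $w_3\approx1.563$ and $w_4\approx2.021$.

\begin{theorem}\label{th4}
Fix $k\ge2$. Let $H$ be a $(k,D,\Delta)$-regular matrix with $n$ rows over any field, where $\Delta=o(D)$. Suppose that $H$ has at least $D(\Delta/D)^{1/(2k+4)}$ pairwise disjoint bases. Then
$$\frac Dn\,W(H)\to w_k\quad\text{in }L^1.$$
The condition on bases holds for large $n$ if the automorphism group of the column matroid of $H$ is transitive on the columns.
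\end{theorem}

Only $o(D)$ disjoint bases are required. Some condition of this kind is needed even for graphs, since a $D$-regular graph can have $\Omega(n/D)$ bridges, and each of them lies in every spanning tree.

\section{Matrix Rank}
The plan is as follows. We add a few random unit vectors to the column space, and let $U$ be the set of rows whose unit vectors lie in the enlarged space. If the columns not supported inside $U$ were independent modulo $U$, then these columns and the rows of $U$ would form a cover of $G(A)$ whose size is close to the rank. We identify the columns for which this fails, and show that they are rare.

Adding random unit vectors is known as {\em pinning}. It goes back to \cite{Mo} and is used for rank problems in \cite{ACGM,CEGHR}, where it controls uniformly random tuples of rows. Our tuples are far from uniform. We treat them with a sampling argument related to that of Katz and Trevisan \cite{KT}. The deterministic step resembles Geelen's local criterion for maximum rank completions \cite{Ge}.

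\subsection{Wasted columns}
Let $V$ be the set of rows and let $e_v$ be the unit vector of $v\in V$. For a subspace $N$ of $\F^V$, a vector $a$ and a set $S\subseteq V$, we write $N+a$ for the span of $N$ and $a$, and $N+S$ for the span of $N$ and $\{e_v:v\in S\}$. The submatrix of $A$ with rows $R$ and columns $J$ is $A[R,J]$, and $A[R]$ has rows $R$ and all the columns.

Fix $0<\beta<1$ and put $\gamma=\beta^2$. Let $Q$ contain each row independently with probability $\gamma$. We make two definitions.
\begin{itemize}
\item A vector $b$ is {\em loose} over $N$ if $\Pr(b\in N+Q)\le1/2$. The probability is over $Q$ alone. In particular $b\notin N$.
\item For a vector $a$ and a row $v$, the pair $(a,v)$ is {\em wasted} over $N$ if $e_v$ is loose over $N+a$, and $N+a=N+Z$ for some $Z\subseteq V$ with $|Z|\le1$.
\end{itemize}

Let $\tau=\lceil1/\beta\rceil$, let $Q_1,\ldots,Q_\tau$ be independent copies of $Q$, and put $P_i=Q_1\cup\cdots\cup Q_i$. The set of {\em pinned} rows is $P=P_t$, where $t$ is chosen independently and uniformly from $\{0,\ldots,\tau-1\}$. When the matrix is random, $P$ is independent of it. Let
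$$M=\mathrm{span}(a_1,\ldots,a_m)+P,\qquad N_j=\mathrm{span}(a_i:i\ne j)+P.$$

\begin{lemma}\label{cover}
Let $A$ be a fixed matrix in which some positions are marked, and form $A^*$ by putting distinct indeterminates in the marked positions. Let $X$ be the number of columns $j$ having a marked position $(v,j)$ such that $(a_j,v)$ is wasted over $N_j$. Then
$$\rank(A)\ge(1-3\beta)\rank(A^*)-\E X.$$
\end{lemma}
\begin{proof}
Let
$$U=\{v:e_v\in M\},\qquad L=\{v:e_v\text{ is loose over }M\},\qquad R=(U\setminus P)\cup L.$$
Thus $P\subseteq U$ and $L\cap U=\emptyset$.

We first show that each row $v$ is likely to be in $R$. Let $M_i=\mathrm{span}(a_1,\ldots,a_m)+P_i$. Suppose that $e_v$ is neither in $M_i$ nor loose over $M_i$. Then, given $Q_1,\ldots,Q_i$, we have $e_v\in M_{i+1}\setminus M_i$ with probability more than $1/2$. The events $e_v\in M_{i+1}\setminus M_i$ are disjoint. Averaging over $i$ gives $\Pr(v\notin U\cup L)\le2/\tau\le2\beta$. Also $\Pr(v\in P)\le(\tau-1)\gamma\le\beta$. So $\Pr(v\in R)\ge1-3\beta$. Applying this to a fixed maximal independent set of rows of $A^*$, we get
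\begin{equation}\label{e1}
\E\rank(A^*[R])\ge(1-3\beta)\rank(A^*).
\end{equation}

Let $J$ be the set of columns with a marked position in a row of $L$, and let $\bar J$ be the set of other columns. Since $A^*[L,\bar J]=A[L,\bar J]$,
\begin{equation}\label{e2}
\rank(A^*[R])\le|U\setminus P|+|J|+\rank(A[L,\bar J]).
\end{equation}

Suppose that $j\in J$ and $a_j\in N_j+U$. Then $M=N_j+a_j=N_j+U$. As $N_j$ has codimension at most one in $M$, we have $M=N_j+Z$ for some $Z\subseteq U$ with $|Z|\le1$. There is a marked position $(v,j)$ with $v\in L$, and so $j$ is counted by $X$.

It follows that in $A[V\setminus U]$ at least $|J|-X$ columns of $J$ lie outside the span of all the other columns. Therefore
\begin{align*}
\rank(A)+|P|\ge\dim M&=|U|+\rank(A[V\setminus U])\\
&\ge|U|+|J|-X+\rank(A[L,\bar J]).
\end{align*}
By \eqref{e2}, $\rank(A)\ge\rank(A^*[R])-X$. Now take expectations and use \eqref{e1}.
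\end{proof}

The next lemma will bound $\E X$ in both models. Given a subspace $N$ and a vector $b$, call $T\subseteq V$ a {\em petal} for $(N,b)$ if there is a set $Z\subseteq V$ with $|Z|\le1$ such that
\begin{equation}\label{petal}
b\text{ is loose over }N+Z\qquad\text{and}\qquad b\in N+Z+T.
\end{equation}
Petals are non-empty, and there are none if $b\in N$.

\begin{lemma}\label{petals}
Let $\ell\ge1$. A family of pairwise disjoint petals for $(N,b)$, each of size at most $\ell$, has at most $8\gamma^{-\ell-1}$ members.
\end{lemma}
\begin{proof}
Let the petals be $T_1,\ldots,T_h$, where $h\ge1$, and let $Z_1,\ldots,Z_h$ be as in \eqref{petal}.

Each set $Z$ occurs fewer than $\gamma^{-\ell}$ times among the $Z_i$. Otherwise $Q$ would contain one of the corresponding petals with probability at least $1-1/e$, and $b$ would not be loose over $N+Z$.

Put $S_i=T_i\cup Z_i$ and
$$Y=\sum_{i=1}^h\gamma^{-|S_i|}1_{S_i\subseteq Q},$$
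so that $\E Y=h$. The $i$th and $i'$th terms are independent if $S_i\cap S_{i'}=\emptyset$. Otherwise their covariance is at most $\gamma^{-|S_i\cap S_{i'}|}$. For $i\ne i'$ we have $S_i\cap S_{i'}\subseteq Z_i\cup Z_{i'}$. So the intersecting ordered pairs are of three kinds.
\begin{enumerate}[(a)]
\item $i=i'$. These contribute at most $h\gamma^{-\ell-1}$ to the variance.
\item $i\ne i'$ and $Z_i=Z_{i'}\ne\emptyset$. There are at most $h\gamma^{-\ell}$ such pairs, and each contributes at most $\gamma^{-1}$.
\item $i\ne i'$, and $Z_i$ meets $T_{i'}$ or $Z_{i'}$ meets $T_i$. There are at most $2h$ such pairs, and each contributes at most $\gamma^{-2}$.
\end{enumerate}
Thus $\Var Y\le4h\gamma^{-\ell-1}$. If $Y>0$ then $b\in N+Q$. This has probability at most $1/2$, because $b$ is loose over $N+Z_1$. Chebyshev's inequality now gives
$$\frac12\le\Pr(Y=0)\le\frac{4\gamma^{-\ell-1}}h,$$
and the lemma follows.
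\end{proof}

\subsection{Proof of Theorem \ref{th1}}
If $k=1$ or $\eta=0$ then $\rank(A)=\nu(A)$ almost surely. So assume that $k\ge2$ and $0<9\eta^{1/(2k+2)}<1$, and take $\beta=2\eta^{1/(2k+2)}$.

Form $A'$, with columns $a'_j$, by replacing each column of $A$ by zero independently with probability $\beta$. Then $A'$ satisfies \eqref{codeg}, and
$$\rank(A)\ge\rank(A'),\qquad\E\nu(A')\ge(1-\beta)\E\nu(A).$$
Apply Lemma \ref{cover} to $A'$, with all its non-zero entries marked. From now on $M$, $N_j$ and $X$ refer to $A'$. We obtain
\begin{equation}\label{e3}
\E\rank(A)\ge(1-4\beta)\E\nu(A)-\E X.
\end{equation}

Let $\mathcal B_v(N)$ be the set of vectors $a$ such that $v\in\supp(a)$, $|\supp(a)|\le k$ and $(a,v)$ is wasted over $N$. Let $a''_j$ be a copy of $a'_j$, independent of everything else. The event $a'_j=0$ has probability at least $\beta$ and is independent of $(N_j,a''_j)$. When it occurs, $N_j=M$. Therefore
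$$\Pr(a'_j\in\mathcal B_v(N_j))=\Pr(a''_j\in\mathcal B_v(N_j))\le\beta^{-1}\Pr(a''_j\in\mathcal B_v(M)),$$
and so
\begin{equation}\label{e4}
\E X\le\beta^{-1}\sum_{v\in V}\sum_{j=1}^m\Pr(a''_j\in\mathcal B_v(M)).
\end{equation}

Condition on $A'$ and $P$, and fix $v$. If $a\in\mathcal B_v(M)$ and $M+a=M+Z$, then $e_v\in M+Z+(\supp(a)\setminus\{v\})$. So $\supp(a)\setminus\{v\}$ is a petal for $(M,e_v)$ of size at most $k-1$. Take a maximal disjoint family of petals of this form, and let $K$ be its union. Then $v\notin K$, and $|K|\le8k\gamma^{-k}$ by Lemma \ref{petals}. The support of every $a\in\mathcal B_v(M)$ contains $v$ and a row of $K$. By \eqref{codeg},
\begin{equation}\label{e5}
\sum_{j=1}^m\Pr(a''_j\in\mathcal B_v(M)\mid A',P)\le8k\gamma^{-k}\eta.
\end{equation}

Next, $\mathcal B_v(M)$ is empty if row $v$ of $A'$ is zero. Indeed, suppose that $a\in\mathcal B_v(M)$ and $M+a=M+Z$. Since $e_v$ is loose over this space, $v\notin P\cup Z$. Hence every vector of $M+Z$ is zero in row $v$, which contradicts $v\in\supp(a)$.

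Finally, every non-zero row of $A'$ meets a column of any given maximum matching. So there are at most $k\nu(A')\le k\nu(A)$ such rows. From \eqref{e4}, \eqref{e5} and $8k^2\le2^{2k+1}$ we get
$$\E X\le8k^2\eta\beta^{-2k-1}\,\E\nu(A)\le\eta^{1/(2k+2)}\,\E\nu(A).$$
Substituting this into \eqref{e3} proves the theorem.\qed

\subsection{Proof of Theorem \ref{th2}}
Assume that $0<7p^{1/5}<1$, so that $p<1/2$, and take $\beta=2p^{1/5}$. Mark the positions in which $A$ differs from $B$. By Lemma \ref{cover} it is enough to prove that
\begin{equation}\label{e6}
\E X\le p^{1/5}\,\E\rank(A^*).
\end{equation}

Let $b_{vj}$ be the column $a_j$ with its entry in row $v$ reset to $B_{vj}$. Let $\mathcal E_{vj}$ be the event that $(b_{vj}+xe_v,v)$ is wasted over $N_j$ for some $x\ne0$. This event is independent of $A_{vj}$. It occurs whenever $(v,j)$ is marked and $(a_j,v)$ is wasted over $N_j$. Hence
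$$\E X\le p\sum_{v,j}\Pr(\mathcal E_{vj})\le2p\sum_{v,j}\Pr(\mathcal E_{vj}\text{ and }A_{vj}=B_{vj}).$$

Suppose that $\mathcal E_{vj}$ occurs and $A_{vj}=B_{vj}$, so that $b_{vj}=a_j$. Then there are $x\ne0$ and $Z$ with $|Z|\le1$ such that $a_j+xe_v\in N_j+Z$ and $e_v$ is loose over $N_j+Z$. Modulo $N_j+Z$, the vector $a_j$ is a non-zero multiple of $e_v$. So $a_j$ is also loose over $N_j+Z$, and $a_j\in N_j+Z+\{v\}$. In other words, $\{v\}$ is a petal for $(N_j,a_j)$.

By Lemma \ref{petals} with $\ell=1$, there are at most $8\gamma^{-2}$ such rows $v$ for each $j$. There are none unless $a_j\notin N_j$. The columns with $a_j\notin N_j$ belong to every basis, so their number is at most $\rank(A)\le\rank(A^*)$. Thus $\E X\le16p\beta^{-4}\,\E\rank(A^*)$, which is \eqref{e6}.\qed

\subsection{Proof of Theorem \ref{th3}}
The entries generate a field that embeds in $\mathbb C$, so we can take $A$ to be complex. By passing to the rows and columns of a maximum matching, we can also assume that $A$ is $n\times n$ with $n=\nu(A)$.

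As in \cite{BDWY,DSW}, we begin by rescaling the matrix. The scaling that we need comes from the Bethe approximation for matchings, see for example \cite{Vo}. Write $a_e$ for the entry belonging to the edge $e$ of $G(A)$. Given numbers $p_e$ on the edges, let $s_u=1-\sum_{e\ni u}p_e$ for each vertex $u$.

\begin{lemma}\label{scale}
Let $\delta>0$. There are $p_e\in(0,1)$, with $0<s_u<\delta$ for all $u$, and a scaling of the rows and columns of $A$ by positive numbers, after which $|a_e|^2=p_e(1-p_e)$ for every edge $e$.
\end{lemma}
\begin{proof}
Let $h(x)=-x\log x$ and let $C$ be large. Let $p$ maximise
$$\Phi(p)=\sum_e\Big(p_e(C+\log|a_e|^2)+h(p_e)-h(1-p_e)\Big)+\sum_uh(s_u)$$
subject to $p_e\ge0$ and $s_u\ge0$. We claim that all these inequalities are strict.

Take a point $q$ at which they are strict, with slacks $s_u(q)$. As $\varepsilon\to0$,
$$\Phi((1-\varepsilon)p+\varepsilon q)-\Phi(p)=\kappa\varepsilon\log(1/\varepsilon)+O(\varepsilon),$$
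where
$$\kappa=\sum_{e:p_e=0}q_e-\sum_{e:p_e=1}(1-q_e)+\sum_{u:s_u=0}s_u(q).$$
For an edge $e=uv$ we have $2(1-q_e)=s_u(q)+s_v(q)+\sum_fq_f$, where the sum is over the edges $f\neq e$ that meet $e$. If $p_e=1$ then $s_u=s_v=0$, and $p_f=0$ for all these $f$. The edges with $p_e=1$ form a matching, so each $f$ meets at most two of them. Hence
$$\kappa\ge\frac12\sum_{u:s_u=0}s_u(q).$$
Maximality gives $\kappa\le0$, so no $s_u$ is zero. Then no $p_e$ equals one, and $\kappa\le0$ shows that no $p_e$ is zero. This proves the claim.

Setting the partial derivatives equal to zero gives $p_e(1-p_e)=e^C|a_e|^2s_us_v$ for $e=uv$, which is the required scaling. Comparing $p$ with a perfect matching shows that $C(n-\sum_ep_e)$ is bounded independently of $C$. So $\sum_us_u=2(n-\sum_ep_e)<\delta$ when $C$ is large.
\end{proof}

Scale $A$ as in the lemma, and put $L=\lceil g/4\rceil$. Fix a column $j_0$. Since $4(L-1)<g$, the non-backtracking walks from $j_0$ of length at most $2(L-1)$ have distinct endpoints. They therefore form a tree rooted at $j_0$. For a column $j$ in this tree with parent row $i$, let $\pi_j=p_{ij}$, and let $\pi_{j_0}=0$.

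Suppose that $Ax=0$. Let $j$ be a column at depth less than $2(L-1)$. In the sums below, $i$ runs over the children of $j$ and $j'$ runs over the children of $i$. We have $s_j+\sum_ip_{ij}=1-\pi_j$, and so the equations of the rows $i$ give
\begin{equation}\label{subst}
x_j=\frac{s_j}{1-\pi_j}\,x_j-\sum_i\frac{p_{ij}}{1-\pi_j}\sum_{j'}\frac{a_{ij'}}{a_{ij}}\,x_{j'}.
\end{equation}
Apply \eqref{subst} to $x_{j_0}$, then to the terms $x_{j'}$ that arise, and so on, leaving the first term alone each time. After $\ell\le L-1$ rounds we have
$$x_{j_0}=\sum_jf_\ell(j)x_j+\sum_jr_\ell(j)x_j,$$
where $f_\ell$ is supported at depth $2\ell$ and $r_\ell$ at smaller depths. We claim that
\begin{equation}\label{energy}
\sum_j\frac{|f_\ell(j)|^2}{1-\pi_j}+\sum_j\frac{|r_\ell(j)|^2}{s_j}\le1.
\end{equation}
There is equality for $\ell=0$. In the next round the term $|f_\ell(j)|^2/(1-\pi_j)$ is replaced by
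\begin{multline*}
\frac{|f_\ell(j)|^2}{(1-\pi_j)^2}\Bigg(s_j+\sum_ip_{ij}^2\sum_{j'}\frac{|a_{ij'}|^2}{|a_{ij}|^2(1-p_{ij'})}\Bigg)\\
=\frac{|f_\ell(j)|^2}{(1-\pi_j)^2}\Bigg(s_j+\sum_i\frac{p_{ij}}{1-p_{ij}}\sum_{j'}p_{ij'}\Bigg)\le\frac{|f_\ell(j)|^2}{1-\pi_j},
\end{multline*}
since $\sum_{j'}p_{ij'}\le1-p_{ij}$. This proves \eqref{energy}.

It follows that $\|f_\ell\|_2\le1$ and $\|r_\ell\|_2\le\sqrt\delta$. The vectors $f_0,\ldots,f_{L-1}$ have disjoint supports. Averaging over $\ell$ therefore gives
$$|x_{j_0}|\le(L^{-1/2}+\sqrt\delta)\|x\|_2\qquad\text{for all }x\in\ker A.$$
So every diagonal entry of the orthogonal projection onto $\ker A$ is at most $(L^{-1/2}+\sqrt\delta)^2$. Taking the trace gives $n-\rank(A)\le n(L^{-1/2}+\sqrt\delta)^2$. Scaling does not change the rank, and we can let $\delta\to0$.\qed

\subsection{Proof of Corollary \ref{cor1}}
We use a theorem of Bordenave, Lelarge and Salez \cite{BLS2}. If a sequence of finite graphs converges in the local weak sense, then the matching number divided by the number of vertices converges, to a value that depends only on the limit. Applying this to disjoint unions of many independent samples gives the same conclusion for the expected matching numbers of random graphs whose expected neighbourhood frequencies converge.

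\medskip
\noindent{\bf Proof of part (i):}
Let $p=c/D$ and explore $G(H_p)$ by breadth first search. Suppose that we have so far found a tree of bounded size, and that we next explore the row $v$. Only $O(\Delta)$ columns of $H$ contain $v$ and another discovered row. The probability that an unexamined one of these is kept is $O(p\Delta)=o(1)$. The other $D-o(D)$ columns containing $v$ are unexamined, and the number of them that are kept is asymptotically Poisson with mean $c$. The probability that two kept ones share a second row is at most $kD\Delta p^2=o(1)$.

The graph has $n$ row vertices and, on average, $cn/k$ column vertices. Its local limit therefore depends only on $c$ and $k$, and so does $\lim\E\nu(H_p)/n$. Theorem \ref{th1} with $\eta=c\Delta/D$ shows that $\E\rank(H_p)/n$ has the same limit.

To evaluate the limit, take $H$ to be the complete matrix over $GF(2)$, for which $\Delta/D=(k-1)/(n-1)$. In this case the limit is known to be $1-\phi_k(c)$. For $k\ge3$ see \cite{CFP}, and \cite{CEGHR} for this form of the answer. For $k=2$ it is the formula for the number of components of a random graph \cite{ER}.

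Finally, $H$ has $nD/k$ columns, and each changes the rank by at most one. The Efron--Stein inequality gives $\Var\rank(H_p)\le cn/k$.

\medskip
\noindent{\bf Proof of part (ii):}
Here $G(A)$ is a random subgraph of a $D$-regular graph on $2n$ vertices. The same exploration shows that it has the local limit of $G_{n,c/n}$. By Karp and Sipser \cite{KS}, the matching number of $G_{n,c/n}$ divided by $n$ tends to $1-(x+y+xy)/(2c)$. Now use Theorem \ref{th2} with $B=0$, together with $\Var\rank(A)\le cn$.\qed

\subsection{Examples}\label{examples}
{\bf The error terms.} Take a $2\times2$ matrix whose columns independently equal $(1,1)^T$ with probability $\eta/2$ and are otherwise zero. Then $\E\rank(A)=(1-\eta/4)\E\nu(A)$. In Theorem \ref{th2}, take $B=I$ and set each diagonal entry to zero with probability $p$. The relative loss is $p$. So in both theorems a power of the parameter must be lost.

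If $G(A)$ is a cycle of length $g$, the entries can be chosen to give $\rank(A)=(1-2/g)\nu(A)$. The boundary matrix from the $(d+1)$-subsets to the $d$-subsets of a set of size $2d+1$ has girth $6$, term rank $\binom{2d+1}d$ and rank $\binom{2d}d$. The ratio tends to $1/2$, which is the value in Theorem \ref{th3}.

\medskip
\noindent{\bf Long columns.} Fix $s$ and let $q\to\infty$ through powers of two. The incidence matrix of all points and affine lines of $GF(q)^s$ has rank $o(q^s)$ over $GF(2)$, see Guo, Kopparty and Sudan \cite{GKS}.

Take $s=3$ and let the columns of $A$ be $q^3$ independent random lines. Then \eqref{codeg} holds with $\eta=1/q$. Every column has $q$ ones and almost every row has $(1+o(1))q$, so $\E\nu(A)=(1-o(1))q^3$. Thus the dependence on $k$ cannot be removed from Theorem \ref{th1}.

The graphs $D(s,q)$ of Lazebnik and Ustimenko \cite{LU} are $q$-regular incidence graphs between $GF(q)^s$ and $q^s$ of its lines, and their girth exceeds $s$. Their matrices have term rank $q^s$ and binary rank $o(q^s)$. So no form of Theorem \ref{th3} with a positive factor depending only on $g$ holds over $GF(2)$.

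\section{Minimum Weight Basis}
We now prove Theorem \ref{th4}. Let $H_p$ consist of the columns of weight at most $p$. The greedy algorithm finds a minimum basis, and exactly $\rank(H)-\rank(H_p)$ of its columns have weight more than $p$. Hence, as in \cite{CFP},
\begin{equation}\label{int}
\frac DnW(H)=\int_0^DY(c)\,dc,\qquad\text{where }Y(c)=\frac{\rank(H)-\rank(H_{c/D})}n.
\end{equation}
Put $\delta=\Delta/D$ and $c_1=\delta^{-1/(2k+4)}$. Then $c_1\to\infty$ and $c_1\le D$, and $H$ has $\lambda\ge D/c_1$ disjoint bases.

Every column has $k$ non-zero entries. So by Hall's theorem, the rows of $H_{c/D}$ with at least $k$ non-zero entries can all be matched. A given row has fewer than $k$ with probability at most $2^k(1-c/2D)^D\le2^ke^{-c/2}$. Theorem \ref{th1} now gives, uniformly for $c\le c_1$,
\begin{equation}\label{tail}
\E Y(c)\le1-\frac{\E\rank(H_{c/D})}n\le2^ke^{-c/2}+9(c_1\delta)^{1/(2k+2)}=2^ke^{-c/2}+o(1/c_1).
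\end{equation}
The last step uses $c_1\delta=c_1^{-(2k+3)}$. Taking $c=c_1$ shows that $\rank(H)=n-o(n)$. By Corollary \ref{cor1}(i), $Y(c)\to\phi_k(c)$ in probability for each fixed $c$. In particular $0\le\phi_k(c)\le2^ke^{-c/2}$.

Fix a large constant $C$. Split the integral in \eqref{int} as $I_1+I_2+I_3$, over the ranges $[0,C]$, $[C,c_1]$ and $[c_1,D]$. Since $0\le Y\le1$, bounded convergence gives
$$\E\left|I_1-\int_0^C\phi_k(c)\,dc\right|\to0.$$
By \eqref{tail},
$$\E I_2\le2^{k+1}e^{-C/2}+o(1).$$

For $c\ge c_1$ we can couple $H_{c/D}$ so that it contains $H_{c_1/D}$ and an independent sample of the columns taken with probability $\theta=(c-c_1)/D$. Reveal this sample in the $\lambda$ disjoint bases, one basis at a time. Suppose that the current span has codimension $d$ in the column space of $H$. The next basis contains $d$ columns that are independent modulo this span, and each is chosen with probability $\theta$. So the expected codimension is multiplied by at most $1-\theta$ at each step. Therefore
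$$\E Y(c)\le(1-\theta)^\lambda\,\E Y(c_1)\le e^{-(c-c_1)/c_1}\,\E Y(c_1),$$
and \eqref{tail} gives $\E I_3\le c_1\E Y(c_1)=o(1)$. Letting $n\to\infty$ and then $C\to\infty$ proves the convergence.

It remains to consider a matroid with a transitive automorphism group. It has $m=nD/k$ columns. The image of a fixed basis under a random automorphism contains each column with probability $\rank(H)/m\le k/D$. For any set $S$ of columns, every basis has at least $\rank(H)-\rank(S)$ columns outside $S$. Hence
$$\frac Dk\big(\rank(H)-\rank(S)\big)\le m-|S|.$$
Edmonds' packing theorem \cite{Ed} states that there are $\lambda$ disjoint bases if $\lambda(\rank(H)-\rank(S))\le m-|S|$ for all $S$. So $H$ has $\lfloor D/k\rfloor$ disjoint bases, which is more than $D/c_1$ for large $n$.\qed

\section{Open questions}
\begin{enumerate}[{\bf Q1}]
\item What are the best exponents in Theorems \ref{th1} and \ref{th2}? The examples above only show that they are at most one. Can the loss in Theorem \ref{th2} be reduced to $p^{1-o(1)}$?
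\item Take a symmetric matrix with zero diagonal, and keep each symmetric pair of entries with probability $p$. Is the expected rank at least $1-O(p^\alpha)$ times the expected term rank, for some absolute $\alpha>0$? Theorem \ref{th2} gives this when the underlying graph is bipartite. Our proof does not cover the general case, because resetting one pair changes two columns.
\end{enumerate}

\end{document}
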